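\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\large\bf Global boundedness in a two-dimensional urban crime system
with singular sensitivity and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cross-diffusion system
\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot\left(\dfrac uv\nabla v\right)-uv+g_1,\\[2mm]
v_t=\Delta v-v+uv+g_2
\end{array}\right.
\]
on a flat two-dimensional torus, or in a rectangle with no-flux boundary conditions. For $\chi=2$ this is the burglary model of Short et al., whose global classical solvability for large data has been an open problem. We prove that for $0<\chi<\sqrt5$ the classical solution is global, with no smallness or symmetry assumption. If $\inf_{t>0}\int g_2>0$, it is uniformly bounded. If in addition $g_1\to0$ and $g_2\to g_\infty$, then $(u,v)\to(0,(1-\Delta)^{-1}g_\infty)$ uniformly as $t\to\infty$.
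\end{abstract}

\noindent{\bf\em Keywords:} Urban crime, chemotaxis, singular sensitivity, global boundedness.

\noindent{\bf\em AMS Classification:} 35K55, 35B45, 35B40, 35Q91, 92C17.

\section{Introduction}

Burglaries cluster in hotspots. Short et al.\ (\cite{Short}) explained this by a feedback mechanism: offenders move toward attractive sites, and each burglary makes its neighborhood more attractive. With both diffusivities equal to one, their continuum model is the case $\chi=2$ of
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot\left(\dfrac uv\nabla v\right)-uv+g_1,&x\in\Omega,\ t>0,\\[2mm]
v_t=\Delta v-v+uv+g_2,&x\in\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $u$ is the density of offenders, $v$ is the attractiveness, and $g_1,g_2$ are given sources. The value $\chi=2$ is dictated by the underlying lattice model. The system combines a logarithmic sensitivity with the nonlinear signal production $uv$. It is a basic question whether a planar hotspot can collapse in finite time.

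Local well-posedness on the two-dimensional torus is due to Rodr\'iguez and Bertozzi (\cite{RB}). In one dimension solutions are global (\cite{RW1,WWF}). In two dimensions, global classical solutions are known for weak taxis, such as $\chi<1$ (\cite{Freitag}; see also \cite{AKL}), and under smallness conditions on the data (\cite{AKL,TW}). For $\chi=2$ and large data, Winkler constructed radial renormalized solutions (\cite{W19}), and Li and Xie obtained generalized solutions without symmetry (\cite{LX}). Such solutions may have singularities. Other results modify the model by a logistic source (\cite{Heihoff}) or by nonlinear diffusion (\cite{RW2}). The recent large-data theory for signal consumption (\cite{SWY}) concerns a signal bounded by the maximum principle, whereas \eqref{sys} gives no such bound. To our knowledge, blow-up in \eqref{sys} with $\chi=2$ has not been excluded for general planar data.

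We work on $\Omega=\R^2/(l_1\mathbb Z\times l_2\mathbb Z)$, prescribe $(u,v)|_{t=0}=(u_0,v_0)$, and assume that for some $\vartheta\in(0,1)$
\begin{equation}\label{data}
\left\{\begin{array}{l}
0\le u_0\in C^0(\Omega),\qquad 0<v_0\in W^{1,\infty}(\Omega),\\
g_1,g_2\ge0\text{ have finite norm in }C^{\vartheta,\vartheta/2}(\Omega\times[0,\infty)).
\end{array}\right.
\end{equation}
By even reflection, our results also hold in rectangles under homogeneous Neumann conditions.

\begin{theorem}\label{T1}
Let $0<\chi<\sqrt5$ and assume \eqref{data}. Then the classical solution of \eqref{sys} exists for all $t>0$. If moreover
\begin{equation}\label{g2}
\inf_{t>0}\int_\Omega g_2(\cdot,t)>0,
\end{equation}
then $u$, $v$, $1/v$ and $\nabla v$ are bounded in $\Omega\times(0,\infty)$.
\end{theorem}

Our use of averaging to obtain smallness is in the spirit of the scheme by which Pang, Wang and Yin (\cite{PWY}), developing a method of Winkler (\cite{W16}), treated a chemotaxis--fluid system with singular sensitivity. There one passes to the logarithm of the signal and derives an energy inequality that is dissipative only while a critical quantity is small. The smallness is then found by averaging an $L^1$ bound. In \cite{PWY} the average is over time, and it gives information after a waiting time. To exclude blow-up we average over scales: the mass bound provides many almost empty dyadic annuli around any point.

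Our conditional inequality (Lemma \ref{Lcond}), however, needs small mass in the enclosed disc. A tiny aggregate might have crossed the annulus at great speed without leaving mass behind. Most of the paper is devoted to excluding this (Proposition \ref{P}). In a blow-up limit, such crossings become instantaneous. We show that the crossing times have box dimension less than $\frac12$. The last exit from a disc is then faster than diffusion, so the mass shed along the way cannot be collected again. A Lyapunov function built from $\ln v$ handles the case in which $v$ jumps by an unbounded factor.

We also borrow the supersolution property of products $u^pv^q$ from Lankeit and Winkler (\cite{LW}), Moser's iteration for small powers (\cite{Moser}), the Li--Yau inequality (\cite{LY}), and point selection in the manner of \cite{PQS}. The number $\sqrt5$ comes only from the dimension estimate, and we do not claim that it is sharp. Curved boundaries and unequal diffusivities are not treated.

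Boundedness determines the large time behavior when the supply of offenders dies out. The next statement extends to classical nonradial solutions the type of stabilization found in \cite{W19}.

\begin{theorem}\label{T2}
Let $0<\chi<\sqrt5$, and assume \eqref{data} and \eqref{g2}. If $g_1(\cdot,t)\to0$ and $g_2(\cdot,t)\to g_\infty$ in $L^\infty(\Omega)$, then
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)-(1-\Delta)^{-1}g_\infty\|_{L^\infty(\Omega)}\to0\qquad\text{as }t\to\infty.
\]
\end{theorem}

\section{Preliminaries}

Standard local theory (cf.\ \cite{RB,W19}) gives a unique maximal classical solution on $[0,T_{\max})$. We have $v\ge e^{-t}\min v_0$, and a bound for $u$ controls $v$ in $W^{1,\infty}$ on bounded intervals. Hence $T_{\max}<\infty$ forces $u$ to be unbounded. Also,
\begin{equation}\label{mass}
\frac d{dt}\int_\Omega(2u+v)=-\int_\Omega uv-\int_\Omega v+\int_\Omega(2g_1+g_2).
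\end{equation}

We first remove the absorption term. Take a compact interval in $(0,T_{\max})$ of length at most one, translate it to $[0,T]$, and extend all functions periodically to $\R^2$. Put $V=e^tv$, $w=\ln V$, $a=u+g_2/v$ and $b=g_1$. Define $U$ by $U(\cdot,0)=u(\cdot,0)+1$ and the first equation in
\begin{equation}\label{UV}
U_t=\Delta U-\chi\nabla\cdot(U\nabla w)+b,\qquad V_t=\Delta V+aV.
\end{equation}
Then $U>u$. Let $M$ bound the H\"older norms of $g_1,g_2$ and satisfy
\begin{equation}\label{M}
0\le b\le M,\qquad0\le a\le U+M,\qquad v\ge\frac1M,\qquad\sup_{x,t}\int_{B_1(x)}(U+V)\le M.
\end{equation}
Constants $c,C$ may depend on $\chi$, $\vartheta$, $M$ and on constants in the hypotheses of a statement.

A \emph{rescaling at scale} $r\le1$ is a translation and a parabolic dilation by $r$, in which $U$ and $a$ are multiplied by $r^2$, $b$ by $r^4$, and $V$ by any positive constant. It preserves \eqref{UV}, and gives $a\le U+Mr^2$ and $b\le Mr^4$.

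The measure $U(\cdot,t)\,dx$ is the time-$t$ marginal of a Markov measure on paths of
\[
dX=\chi\nabla w(X,t)\,dt+\sqrt2\,dW,
\]
born at time $0$ with density $U(\cdot,0)$ and later at rate $b$. We call these paths \emph{particles}, and write $\mathcal L=\partial_t+\Delta+\chi\nabla w\cdot\nabla$.

Let $G$ be the heat kernel of $\R^2$ and $P_t$ the heat semigroup. We use three classical facts.
\begin{itemize}
\item For a positive measure $\mu$, the function $\ln P_t\mu+|x|^2/(4t)$ is convex. In particular $\Delta\ln P_t\mu\ge-1/t$, and for $t\ge1$ we have $P_t\mu(x)\le C\int_{B_1(x)}P_t\mu$.
\item Every nonnegative caloric function in $\R^2\times(0,T')$ is of the form $P_t\mu$ (Widder's theorem, \cite{Aronson}).
\item If $0<V\le N$ is caloric in $B_\rho(x)\times[t-\rho^2,t]$, then $|\nabla\ln V|\le C\rho^{-1}(1+\ln(N/V))$ at $(x,t)$ (\cite{SZ}).
\end{itemize}
In Duhamel's formula $V(t)=P_{t-s}V(s)+\int_s^tP_{t-\sigma}(aV)\,d\sigma$, we refer to both $V(s)$ and $aV$ as \emph{sources}. They are nonnegative. Set
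\[
m(x,t,\rho)=\int_{B_\rho(x)}V(\cdot,t).
\]

\begin{lemma}\label{Lheat}
(i) If $0\le t-s\le L\rho^2$, then
$m(x,s,\rho)+\int_s^t\int_{B_\rho(x)}aV\le C(L)\,m(x,t,\rho)$.

(ii) If $|x-y|\ge\rho$ and $\tau\le\rho^2$, then
\[
(G+\rho|\nabla G|)(x-y,\tau)\le C\rho^{-2}e^{-c\rho^2/\tau}\int_{B_\rho(x)}G(x'-y,\tau)\,dx'.
\]

(iii) For $L\ge5$, with absolute constants,
\[
m(x,t,\rho)\le m(x,t-5\rho^2,L\rho)+\int_{t-5\rho^2}^t\int_{B_{L\rho}(x)}aV+Ce^{-cL^2}m(x,t,L\rho).
\]

(iv) Let $q\ge0$ satisfy $\|q(\cdot,t)\|_{L^4(B_1(y))}\le\omega\le C$ for all $y,t$. Write the fundamental solution of $\partial_t-\Delta-q$ as $G(x-y,t-s)\,\Xi(x,t;y,s)$. Then $1\le\Xi\le e^{C\omega(1+t-s)}$. For $t-s\le1$ we also have $\Xi\le1+C(t-s)^{3/4}$ and $|\nabla_x\Xi|\le C$.
\end{lemma}

\begin{proof}
Part (i) holds because $P_\sigma\mathbf 1_{B_\rho}\ge c(L)$ in $B_\rho$ for $\sigma\le L\rho^2$. For (ii), $B_\rho(x)$ contains a ball of radius $\rho/4$ on which $|x'-y|^2\le|x-y|^2-\rho|x-y|/4$. For (iii), apply (ii) with radius $L\rho/2$ to the sources outside $B_{L\rho}(x)$. For (iv), take $(y,s)=(0,0)$. Duhamel's formula reads
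\[
\Xi(x,t)=1+\int_0^t\!\!\int G\Big(\xi-\frac\sigma tx,\frac{\sigma(t-\sigma)}t\Big)(q\Xi)(\xi,\sigma)\,d\xi\,d\sigma.
\]
H\"older's inequality gives $\Xi\le1+C\omega t^{3/4}$, first for small $t$ and then, by the semigroup property, for $t\le1$. It also gives $|\nabla\Xi|\le C\omega t^{1/4}$. The semigroup property yields the bound for large $t$.
\end{proof}

\begin{lemma}\label{Lreg}
Let a rescaling satisfy $V\ge c$ and $\sup_t\int_B(V+U^4)\le C$ in a cylinder $Q=B\times(t_-,t_+]$. Then $U$, $V$, $\nabla V$, $D^2V$ and $V_t$ have bounded H\"older norms on compact subsets of $Q$.
\end{lemma}

\begin{proof}
We use interior linear theory (\cite{LSU}). Since $a\in L^\infty_tL^4_x$, first $V$ and then $\nabla V$ are locally bounded, and hence so is $\nabla w$. By \eqref{M}, the rescaled absorption rate $r^2v$ is then locally bounded as well. The De Giorgi--Nash estimates apply to $U$ and to $r^2u\le U$. Thus $a$ is H\"older continuous, and Schauder's estimates apply to $V$.
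\end{proof}

Next comes the conditional energy inequality. It requires small mass, but it tolerates a large drift.

\begin{lemma}\label{Lcond}
For each $\eta>0$ there are $\ve_0,R_0>0$ with the following property. Let $R\ge R_0$, and let a rescaling at scale $r\le1/R$ satisfy, for all $t\in[-1,0]$,
\[
\int_{B_{4R}}U^4\le1,\qquad\int_{B_{4R}}U\le\ve_0,\qquad\inf_{B_{4R}}V\ge1,\qquad\int_{B_{4R}}V\le e^{R^{3/2}}.
\]
Then $\int_{B_R}U^4(\cdot,0)\le\eta$.
\end{lemma}

\begin{proof}
Let $q=a\mathbf 1_{B_{3R}}$, $\tau\in(0,\frac12]$ and $(x,t)\in B_{2R}\times[-\tau,0]$. Using the kernel $G\Xi$, write $V=V_1+V_2$, where $V_1$ is generated by $V(\cdot,-2\tau)$ and $V_2$ by $(a-q)V$. Lemma \ref{Lheat}(ii),(iv) give $V_2+|\nabla V_2|\le e^{-R}$ for large $R$.

Let $\tilde w=\ln P_{t+2\tau}V(\cdot,-2\tau)$ and $Y=\nabla_x\ln G(x-y,t+2\tau)$. Denote by $\langle\cdot\rangle$ the average in $y$ with weight $G(x-y,t+2\tau)V(y,-2\tau)$. Then $\nabla\tilde w=\langle Y\rangle$ and
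\begin{gather*}
\Delta\tilde w=\big\langle|Y-\langle Y\rangle|^2\big\rangle-\frac1{t+2\tau},\\
\nabla\ln V_1-\nabla\tilde w=\frac{\langle(\Xi-1)(Y-\langle Y\rangle)+\nabla_x\Xi\rangle}{\langle\Xi\rangle}.
\end{gather*}
Lemma \ref{Lheat}(ii), with $\rho$ a large multiple of $R^{3/4}$, gives $\langle|Y|\rangle\le C(\tau)R^{3/4}$. Since $\Xi-1\le C\tau^{3/4}$, we can fix $\tau$ so small that, for large $R$,
\[
3\chi|\nabla w-\nabla\tilde w|^2\le\Delta\tilde w+C,\qquad|\nabla w|+|\nabla\tilde w|\le CR^{3/4}.
\]
Let $\zeta$ be a standard cutoff between $B_R$ and $B_{2R}$, and let $\mathcal F=\int U^4\zeta^4$. The terms containing $b$ or derivatives of $\zeta$ are bounded, so
\begin{align*}
\mathcal F'&\le-3\int\zeta^4|\nabla U^2|^2+3\chi\int\zeta^4\nabla U^4\cdot\nabla w+C\\
&\le-2\int\zeta^4|\nabla U^2|^2+3\chi\int\zeta^4U^4\big(3\chi|\nabla w-\nabla\tilde w|^2-\Delta\tilde w\big)+C\\
&\le-\int|\nabla(U\zeta)^2|^2+C.
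\end{align*}
By the Gagliardo--Nirenberg inequality, $\mathcal F^{4/3}\le C\ve_0^{4/3}\int|\nabla(U\zeta)^2|^2$. Hence
$\mathcal F'+c\ve_0^{-4/3}\mathcal F^{4/3}\le C$ on $[-\tau,0]$, and $\mathcal F(0)\le\eta$ if $\ve_0$ is small.
\end{proof}

Since $\chi<\sqrt5$, we can fix
\begin{equation}\label{p}
\tfrac15<p<\min\{\tfrac12,\chi^{-2}\}.
\end{equation}
The next lemma carries smallness of the mass backward in time.

\begin{lemma}\label{LZ}
Let a rescaling satisfy $V\ge c$ in $B\times(t_-,t_+]$. Suppose that $\int_{B'}V(\cdot,t_+)\le C$ and $\int_{B'}U(\cdot,t_+)\le C\delta$ for a ball $B'\subset B$. Then for each cylinder $B''\times I\Subset B\times(t_-,t_+)$, the function $f=(U/\delta)^{p/2}$ satisfies
\[
\sup_I\int_{B''}f^2+\int_I\int_{B''}|\nabla f|^2\le C,\qquad\text{and hence}\qquad\int_I\Big(\int_{B''}U\Big)^p\le C\delta^p.
\]
\end{lemma}

\begin{proof}
For $0<q\le p$ let $Z=Z_q=(U/\delta)^qV^{(1-q)/2}$. Since $a,b\ge0$, a direct computation gives
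\begin{gather*}
Z_t\ge\Delta Z-\chi q\nabla\cdot(Z\nabla w)+Z\mathcal Q,\\
\mathcal Q=q(1-q)\Big|\nabla\ln U-\frac{1+\chi}2\nabla w\Big|^2+\frac{(1-q)(1-q\chi^2)}4|\nabla w|^2.
\end{gather*}
First let $q=2^{-j}p$ be small. Take $\psi=(\rho^2-|x-\xi(t)|^2)_+^4$, where $\xi$ is affine and the support of $\psi$ moves inside $B$ from a given small ball at a given time into $B'$ at time $t_+$. Then
\[
\frac d{dt}\int Z\psi\ge\int Z\Big(\psi_t+\Delta\psi-2\chi^2q^2\frac{|\nabla\psi|^2}\psi\Big)\ge-C\int Z\psi.
\]
At time $t_+$ the integral is bounded, by H\"older's inequality. Thus $Z_q$ is bounded in $L^1_{loc}(B\times(t_-,t_+))$.

Now suppose that this bound holds for some $q\le p$. The form $\mathcal Q$ is positive definite in $(\nabla\ln U,\nabla w)$. Testing with the square of a space-time cutoff and integrating from $t$ to $t_+$, we obtain local bounds for $\sup_t\int Z$ and $\iint Z(|\nabla\ln U|^2+|\nabla w|^2)$. By Ladyzhenskaya's inequality, $Z_q^2\ge cZ_{2q}$ is bounded in $L^1_{loc}$. After finitely many steps we reach $q=p$. The last assertion follows from $H^1\subset L^{2/p}$.
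\end{proof}

\begin{lemma}\label{LS}
Let $(U_k,V_k)$ be rescalings at scales tending to zero, with $V_k\ge c$ and $\sup_t\int_BV_k\le C$ in $Q=B\times(t_-,t_+]$. Suppose that $\int_{B''}U_k(\cdot,t)\to0$ in measure with respect to $t$, for each $B''\Subset B$. Then, along a subsequence, there is a relatively closed set $\cS\subset Q$, with time slices $\cS_t$, such that:

(i) $\sup_OU_k\to\infty$ for every neighborhood $O$ of a point of $\cS$;

(ii) locally in $Q\setminus\cS$, $U_k\to0$ uniformly and $V_k$ converges in $C^{2,1}$ to a caloric function;

(iii) if a closed disc in $B$ meets $\cS_t$, then so does its boundary circle.
\end{lemma}

\begin{proof}
Arrange that $\sup_OU_k$ converges in $[0,\infty]$ for all $O$ in a countable base, and define $\cS$ by (i). Then (ii) follows from Lemma \ref{Lreg}.

Suppose that a circle misses $\cS_t$. By (ii), the flux of $U_k$ near this circle tends to zero at times near $t$. Starting from a slightly earlier time at which the mass is small, we find a cylinder $\tilde B\times(\tilde t_-,\tilde t_+]$, which is a neighborhood in $Q$ of the disc at time $t$, on which $\sup_t\int_{\tilde B}U_k\to0$.

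On this cylinder put $\varrho=\frac1{10}\min\{\operatorname{dist}(x,\partial\tilde B),(t-\tilde t_-)^{1/2}\}$ and maximize $\varrho^{12}\int_{B_\varrho(x)}U_k^4$. Suppose that the maxima are unbounded. At a maximum point define $d$ by $d^{-6}=A\int_{B_\varrho(x)}U_k^4$. For a suitable absolute constant $A$, maximality gives $\int_{B_{4\varrho}(x)}U_k^4\le d^{-6}$ during $[t-\varrho^2,t]$. Moreover $d/\varrho^2\to0$ along a subsequence, so $R=\varrho/d\ge d^{-1/2}\to\infty$. After rescaling by $d$, we have $\int_{B_{4R}}V_k\le CR^4$, and Lemma \ref{Lcond} with $\eta=1/(2A)$ gives a contradiction. The maxima are therefore bounded, and Lemma \ref{Lreg} shows that the disc misses $\cS_t$.
\end{proof}

\section{Persistence of mass}

By \eqref{p} we can fix $\gamma\in(0,\frac18)$ such that
\begin{equation}\label{gamma}
(2-10\gamma)\frac{2p}{1-p}\ge1+5\gamma,\qquad(2-10\gamma)p+(1-\gamma)(1+p)\ge1+5\gamma.
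\end{equation}
We also fix $\kappa>4/\gamma$, larger than two absolute constants which arise in Lemma \ref{Lref} and in the proof of Lemma \ref{Lfinal}. A large constant $E$ will be chosen in Section 3.2.

A \emph{cell} is a triple $(x,t,r)$. We call it
\begin{itemize}
\item \emph{tempered} if $m(x,t,Lr)\le L^\kappa m(x,t,r)$ for $2\le L\le E^2$;
\item \emph{active} if $U\ge r^{-2}$ somewhere in $\overline B_r(x)\times[t-r^2,t]$.
\end{itemize}
Both notions are invariant under rescaling. Maximizing $\rho^{-\kappa}m(x,t,\rho)$ over $\rho\in[r,c]$ shows that, for all sufficiently small $r$,
\begin{equation}\label{select}
\begin{gathered}
\text{if }m(x,t,r)\ge cr^2\text{ and }m(x,t,c)\le C,\\
\text{then }(x,t,\rho)\text{ is tempered for some }\rho\in[r,Cr^{1-2/\kappa}].
\end{gathered}
\end{equation}

\begin{proposition}\label{P}
There are $E$ and $\delta>0$, depending only on $\chi,\vartheta,M$, such that every tempered active cell with $r\le\min\{\delta,t\}$ satisfies
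\[
\int_{B_{Er}(x)}U(\cdot,t)\ge\delta.
\]
\end{proposition}

Throughout this section we suppose that the assertion fails for $\delta=\delta_k\to0$. For each $k$ the corresponding solution is bounded, so the radii of its violating cells have a positive infimum. Choose a violating cell $(x_k,t_k,r_k)$ with radius less than twice this infimum. Then
\begin{equation}\label{min}
\begin{gathered}
\text{the assertion holds with }\delta_k\text{ for all cells }(x,t,r)\\
\text{with }r\le r_k/2\text{ and }t_k-r_k/2\le t\le t_k.
\end{gathered}
\end{equation}
All sequences below are rescalings of these solutions at scales $O(r_k)$, at times within $O(r_k^2)$ before $t_k$. Thus \eqref{min} applies to all their small cells. We pass to subsequences without comment.

\subsection{The case of a signal bounded from below}

\begin{lemma}\label{Lrigid}
Let such a sequence satisfy $V_k\ge c$ and $\sup_t\int_BV_k\le C$ in $B\times(t_-,t_+]$, and let $\int_{B'}U_k(\cdot,t_+)\le C\delta_k$ for a ball $B'\subset B$. Then $U_k\to0$ locally uniformly in $B\times(t_-,t_+)$ and in $B'\times(t_-,t_+]$.
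\end{lemma}

\begin{proof}
By Lemma \ref{LZ}, Lemma \ref{LS} applies. We must show that $\cS$ misses these two sets.

\emph{Step 1: mass near $\cS$.} Let $(x,t)\in\cS$, and let either $t<t'\le\min\{t+16r^2,t_+\}$ or $t'=t=t_+$. Every cell $(x,t',\rho)$ with $\rho\ge5r$ is active for large $k$. By \eqref{select}, \eqref{min} and $\kappa>4/\gamma$,
\begin{equation}\label{near}
\int_{B_{r^{1-\gamma/2}}(x)}U_k(\cdot,t')\ge\delta_k\qquad\text{for large }k,
\end{equation}
provided that $r$ is small, locally uniformly in $(x,t)$. By Lemma \ref{LS}(iii), $\cS_t$ meets every circle in $B$ around $x$. So each neighborhood of $x$ contains at least $cr^{-1+\gamma/2}$ disjoint balls satisfying \eqref{near}. Letting $r\to0$ excludes points of $\cS$ in $B'\times\{t_+\}$.

Suppose now that $\cS$ has a point with $t<t_+$. After a fixed rescaling, $(0,0)\in\cS$ and $\overline B_6\times[-1,3]\subset B\times(t_-,t_+)$. Let
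\[
f_k=(U_k/\delta_k)^{p/2},\qquad\cE_k(t)=1+\|f_k(t)\|_{H^1(B_6)}^2,\qquad\cE=\liminf_k\cE_k.
\]
Lemma \ref{LZ}, Fatou's lemma and Sobolev's inequality give
\begin{equation}\label{E}
\sup_{0\le t\le3}\int_{B_6}f_k^2\le C,\qquad\int_0^3\cE\le C,\qquad\int_{B_6}U_k\le C\delta_k\cE_k^{1/p}.
\end{equation}
Put $\cT_\varrho=\{t\in[0,2]:\cS_t\cap\overline B_\varrho\ne\emptyset\}$. The count above shows that $\cE\ge cr^{-p/2}$ on $\cT_4+(0,r^2]$. Hence $\cT_4$ is a null set.

\emph{Step 2: last exits.} Let $J=[j,j+1]$ with $j\in\{1,2\}$. Let $\rho_0$ be small, $r<\rho_0$, and $t^*\in(0,2)\setminus\cT_4$. Define the nondecreasing function
\[
\tau(\varrho)=\max\big(\cT_\varrho\cap[0,t^*]\big),\qquad\varrho\in J.
\]
Assume that $t^*-\tau(j)\le\rho_0^2$ and that, for each $\rho=2^{-i}\rho_0\in[r,\rho_0]$,
\begin{equation}\label{cover}
\tau(J)\text{ is covered by at most }\rho^{-1+4\gamma}\text{ intervals of length }\rho^2.
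\end{equation}
The preimages of these intervals are intervals. Hence $\tau(\varrho+\rho^{1-\gamma})\le\tau(\varrho)+\rho^2$ outside a set of $\varrho$ of measure at most $\rho^{3\gamma}$. The set of $\varrho$ for which this holds for all these $\rho$ has measure at least $\frac12$. Choose a maximal $r^{1-\gamma}$-separated subset $\{\varrho_i\}$ of it. Put $\tau_i=\tau(\varrho_i)$, and pick $y_i\in\cS_{\tau_i}\cap\partial B_{\varrho_i}$ by Lemma \ref{LS}(iii). By construction,
\begin{equation}\label{cusp}
\operatorname{dist}(y_i,\cS_{\tau_i+\sigma})\ge\tfrac12\sigma^{(1-\gamma)/2}\qquad\text{for }4r^2\le\sigma\le t^*-\tau_i.
\end{equation}

Let $\Pi_i$ be the set of particles which satisfy
\[
|X(\tau_i+\sigma)-y_i|\le2(\sigma+r^2)^{1/2-\gamma/4}\qquad\text{for }\min\{16r^2,t^*-\tau_i\}\le\sigma\le t^*-\tau_i.
\]
We claim that $\Pi_i$ has mass at least $\delta_k/2$ for large $k$. At the first of these times, \eqref{near} provides mass $\delta_k$ in $B_{r^{1-\gamma/2}}(y_i)$. For $\sigma\ge16r^2$, \eqref{cusp} shows that the limit of $V_k$ is caloric in a backward cylinder of radius $\sqrt\sigma/2$ at each point of this tube. There it lies between $c$ and $C/\sigma$. By \cite{SZ} and Lemma \ref{LS}(ii), $|\nabla w_k|\le C\sigma^{-1/2}\ln(1/\sigma)$ in the tube for large $k$. The drift thus displaces a particle by at most $C\sqrt\sigma\ln(1/\sigma)$. Since $\rho_0$ is small, the Brownian displacement stays below $\frac12\sigma^{1/2-\gamma/4}$ with probability at least $\frac12$. This proves the claim.

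If $i\ne l$ and $\sigma=\tau_l-\tau_i\ge0$, then \eqref{cusp} and the separation of the radii give $|y_i-y_l|\ge c(\sigma+r^2)^{(1-\gamma)/2}$. The two tubes are therefore disjoint at the time when the later one begins. So the families $\Pi_i$ are disjoint. There are at least $cn$ of them, where $n=r^{-1+\gamma}$, and
\begin{equation}\label{many}
\int_{B_4}U_k(\cdot,t^*)\ge cn\delta_k\qquad\text{for large }k.
\end{equation}

\emph{Step 3: the dimension of the set of singular times.} Let $\cT=\cT_2\cap[0,1]$, let $h$ be small, and take $t^*\in(\cT+[0,h^2])\setminus\cT_4$. Apply Step 2 with $J=[2,3]$, $\rho_0=h$ and $r=h^{2-8\gamma}$. Condition \eqref{cover} holds because $2h^2/\rho^2\le\rho^{-1+4\gamma}$ for $\rho\ge r$. Here $n\ge h^{-2+10\gamma}$.

At time $t^*$ the family $\Pi_i$ lies within $H=h^{1-\gamma}$ of $\partial B_{\varrho_i}$. Divide $B_4\setminus B_1$ into rings of width comparable to $H$. Since the $\varrho_i$ are $1/n$-separated, at least $c/H$ rings have mass at least $cHn\delta_k$. By \eqref{E}, one such ring $A$ satisfies
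\[
\int_Af_k^{2/p}\ge cHn,\qquad\int_Af_k^2\le CH,\qquad\int_A|\nabla f_k|^2\le CH\cE_k.
\]
Divide $A$ into polar squares $\Sigma$ of side comparable to $H$. The one-dimensional Agmon inequality on circles gives
\[
H^{-2}\int_\Sigma f_k^2\le CH^{-1}\|f_k\|_{L^2(A)}\|f_k\|_{H^1(A)}\le C\cE_k^{1/2}.
\]
Sobolev's inequality gives
\[
\int_\Sigma f_k^{2/p}\le CH^2\Big(\int_\Sigma|\nabla f_k|^2+H^{-2}\int_\Sigma f_k^2\Big)^{1/p}.
\]
Summing over $\Sigma$, we obtain
\[
n\le CH(H\cE_k)^{1/p}+C\cE_k^{(1-p)/(2p)}.
\]
By \eqref{gamma}, $\cE(t^*)\ge ch^{-1-5\gamma}$. Now \eqref{E} implies $|\cT+[0,h^2]|\le Ch^{1+5\gamma}$. Hence $\cT$ is covered by $Ch^{-1+5\gamma}$ intervals of length $h^2$.

\emph{Step 4: conclusion.} Take $J=[1,2]$, a small $\rho_0$, and $t^*\in(0,\rho_0^2)\setminus\cT_4$. Then $\tau(J)\subset\cT$, so by Step 3 condition \eqref{cover} holds for every $r>0$. Letting $r\to0$ in \eqref{many} gives $\cE(t^*)=\infty$ for almost every $t^*\in(0,\rho_0^2)$. This contradicts \eqref{E}.
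\end{proof}

\subsection{The general case}

In a tempered cell, almost all of $V$ may have been produced in a short burst, before which there is no useful lower bound. We first trace $V$ back to a point from which it has grown in a controlled way. We drop the index $k$, which is assumed large. The constants in Lemmas \ref{Lref}--\ref{Lsafe} are independent of $k$, of $E$, and of the number $\beta_0$ introduced below.

\begin{lemma}\label{Lref}
Let $E$ be large, and rescale the chosen cell to radius one. After a translation, its center lies in $B_C$, its time is some $S\le C$, and the following holds. There are $s_0\in(0,S/2]$ and a positive function $\nu\in C^1([s_0/2,S])$ with $|s\nu'|\le C\nu$ such that, for $s\in[s_0/2,S]$,
\begin{align}
V(x,s)&\ge c\,\nu(s)e^{-C|x|^2/s},\label{low}\\
m(0,s,\rho)&\le C(\rho/\sqrt s)^{n_0}(1+\rho)^\kappa s\,\nu(s)\qquad(\sqrt s\le\rho\le E^2/4).\label{up}
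\end{align}
Here $n_0<\kappa$ is an absolute constant. Moreover, $U\ge c/s_0$ at some point of $\overline B_{\sqrt{s_0}}\times[s_0,\min\{3s_0,S\}]$.
\end{lemma}

\begin{proof}
Start with the cell $(0,0,1)$ and $m(0,0,1)=1$. Use the distance $|(x,t)|=\max\{|x|,|t|^{1/2}\}$, with closed balls $\cB_\rho(z)$. Let $\fe$ be the measure $aV\,dx\,dt$ on $\cB_{E^2/2}(0)\cap\{t\le0\}$. By Lemma \ref{Lheat}(i), $\fe(\cB_\rho(0))\le C\rho^\kappa$ for $\rho\ge1$. By Lemma \ref{Lheat}(iii), for some $L=L(\kappa)$ either $m(0,-5,L)\ge\frac14$ or $\fe(\cB_L(0))\ge\frac12$. In the first case the lemma holds with $s=t+2$, $s_0=1$ and $\nu=1$, since the cell is active. Consider the second case.

Put $\mu(z,\rho)=\int e^{-|z'-z|/\rho}\,d\fe(z')$, so that $c\le\mu(0,1)\le\mu(0,2)\le C$. Fubini's theorem gives, with an absolute $C_0$,
\[
\mu(z,2\rho)\le C\rho^{-4}\int\mu(z',\rho)e^{-\frac{|z'-z|}{2\rho}}dz'\le C_0\sup_{z'}\mu(z',\rho)e^{-\frac{3|z'-z|}{8\rho}}.
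\]
Let $\rho_j=2^{-j}$ and $z_0=0$. Let $z_j$ attain the supremum for $(z,\rho)=(z_{j-1},\rho_j)$, and put $\mu_j=\mu(z_j,\rho_j)$ and $d_j=|z_j-z_{j-1}|/\rho_j$. Then
\[
\mu_{j-1}\le C_0e^{-3d_j/8}\mu_j,\qquad\mu(z_j,2\rho_j)\le C_0\mu_j,
\]
the second by maximality and the triangle inequality. Also
$\mu_j\le e^{d_j/4}\mu(z_{j-1},2\rho_{j-1})\le Ce^{d_j/4}\mu_{j-1}$.
Hence $d_j\le C$. So $z_j$ converges to some $z_*=(x_*,t_*)$ with $|z_j-z_*|\le C\rho_j$, and $\mu(z_*,\cdot)$ is doubling. Write $\fe(\rho)=\fe(\cB_\rho(z_*))$. From $\mu(z_*,\rho)\le\fe(L\rho)+e^{-L/2}\mu(z_*,2\rho)$ with large $L$, we see that $\fe(\rho)$ is comparable to $\mu(z_*,\rho)$. Thus $t_*\le0$ and, with $n_0=\log_2C_0$,
\[
\fe(1)\ge c,\qquad\fe(\rho')\le C(\rho'/\rho)^{n_0}\fe(\rho)\qquad(0<\rho\le\rho'\le1).
\]

Let $\cM(\rho)=m(x_*,\min\{t_*+\rho^2,0\},\rho)\ge c\,\fe(\rho)$. The ratio $\cM/\fe$ is at most $C\rho^{-n_0}$, and it tends to infinity as $\rho\to0$ because the solution is smooth. For a large constant $\Lambda$, let $r_*$ be the largest $\rho\le1$ at which this ratio equals $\Lambda$. Then $r_*\le C\Lambda^{-1/n_0}$, and $\cM(\rho)\le C(\rho/r_*)^{n_0}\cM(r_*)$ on $[r_*,1]$ with $C$ independent of $\Lambda$. Apply Lemma \ref{Lheat}(iii), choosing first $L$ and then $\Lambda$ large. We get
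\begin{equation}\label{early}
m(x_*,t,Lr_*)\ge\tfrac12\cM(r_*)\qquad\text{for some }t\in[t_*-5r_*^2,t_*-4r_*^2].
\end{equation}
The integral of $V$ over $\cB_{r_*}(z_*)\cap\{t\le0\}$ is at most $Cr_*^2\cM(r_*)$, while $\fe(r_*)=\cM(r_*)/\Lambda$. So $a$, and therefore $U$, is at least $cr_*^{-2}$ somewhere in this set.

Move the origin to $(x_*,t_*-2r_*^2)$ and put $s_0=r_*^2$. Take $\nu(s)$ comparable to $\fe(\min\{\sqrt s,1\})/s$, smoothed in $\ln s$. Since $\cM\le\Lambda\fe$ on $[r_*,1]$, \eqref{up} follows from Lemma \ref{Lheat}(i) and the temperedness of the cell. For $s\le4s_0$, \eqref{low} follows from \eqref{early}. For larger $s$ it follows from the sources in $\cB_{\sqrt s/4}(z_*)$.
\end{proof}

For $|x|\le4E$ and $s\in[s_0/2,S]$ define
\[
K=\Big(1+\frac{|x|^2}s\Big)^{1/2},\qquad h=\frac{\sqrt s}K,\qquad\overline V=\frac{m(x,s,h)}{\pi h^2},
\]
and, with $\ve=1/(4\chi+16)$,
\[
\Psi=\ve K^2-\ln(V/\nu),\qquad\overline\Psi=\ve K^2-\ln(\overline V/\nu).
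\]
By \eqref{low} and \eqref{up}, after multiplying $\nu$ by a constant we have
\begin{equation}\label{Psi}
\tfrac\ve2K^2\le\overline\Psi\le C_*K^2.
\end{equation}

We say that $(x,s)$, with $s\ge s_0$, is a \emph{cluster of order} $R\in[1,K]$ if
\[
h^6\int_{B_{Rh}(x)}U^4(\cdot,s)\ge\frac1R.
\]
Its \emph{rank} is $\overline\Psi(x,s)+R^2$. Let $\alpha=\ve/(8C_*+8)$ and $\beta_0\ge1$. Among the clusters of rank at most $\beta_0(S/s)^\alpha$, minimize the rank minus $\ln s$. Let $\beta_*$ and $s_*$ be the rank and the time of a minimizer. If there is no such cluster, or if the minimum exceeds $1-\ln s_0$, put $(\beta_*,s_*)=(1,s_0)$ instead. Set
\[
\beta(s)=\min\Big\{\beta_*+\ln\frac s{s_*},\ \beta_0\Big(\frac Ss\Big)^\alpha\Big\},\qquad D=\beta-\overline\Psi.
\]
By construction and \eqref{Psi},
\begin{equation}\label{D}
D\le R^2\ \text{ at clusters of order }R,\qquad|x|^2\le2\beta_0S/\ve\ \text{ where }D\ge0.
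\end{equation}
We take $E$ so large, depending on $\beta_0$, that the ball $\mathbb B$ of radius $(2+\sqrt{2\beta_0/\ve})\sqrt S$ around $0$ lies within distance $E$ both of $0$ and of the center of the cell. Then
\begin{equation}\label{top}
\int_{\mathbb B}U(\cdot,S)<\delta_k.
\end{equation}

By \emph{local coordinates} at $(x,s)$ we mean the rescaling $(x+hy,s+h^2t)$, always restricted to times at most $S$. Let $K\ge K_0$ be large, and let $K'$ denote the value of $K$ at $(y,t)$. For $|y|,|t|\le K^2/2$ we have $K/4\le K'\le4K$ and $|K'^2-K^2|\le C(|y|+|t|)$. Moreover, if $A\le\min\{\beta(s),(C_*+1)K^2\}$, then
\begin{equation}\label{beta}
\beta(s+h^2t)\ge A-\ve|t|/4.
\end{equation}

\begin{lemma}\label{Llip}
Let $s\ge4s_0$, $D(x,s)\ge0$ and $K\ge K_0$. In local coordinates at $(x,s)$, for $|y|+|t|\le20K$,
\begin{equation}\label{lip}
\big|\min\{\overline\Psi,\beta\}(y,t)-\overline\Psi(0,0)\big|\le C(1+|y|+|t|).
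\end{equation}
Consequently, whenever the right-hand side is positive,
\begin{equation}\label{deep}
D(y,t)\ge\min\{D(0,0),K^2\}-C(1+|y|+|t|).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta=\min\{\overline\Psi,\beta\}$. We show that at every point with $|x|\le2E$, $s\ge2s_0$ and large $K$,
\begin{equation}\label{step}
\Theta(y,t)\ge\Theta(0,0)-C\qquad\text{for }|y|\le2,\ |t|\le1.
\end{equation}
Iterating this in both directions gives \eqref{lip}, and then \eqref{beta} gives \eqref{deep}.

Normalize $V$ and $\nu$ so that $\nu e^{\ve K^2-\Theta}=1$ at the origin. Then $\overline V(0,0)\le1$ and $m(0,t,K^2)\le e^{CK^2}$ for $|t|\le K^2/2$. By \eqref{beta}, it suffices to bound $m(0,t,6)$ for $|t|\le1$.

Fix $\theta\in(0,\frac1{16})$ so small that, by Lemma \ref{Lheat}(ii), the sources in $\{|\xi|\ge K^2/2,\ t\ge-\theta K^2\}$ contribute at most $1$ to $V(\cdot,0)$ in $B_{K^2/4}$. For $1\le R\le K/4$, call a point $(\xi,t)$ with $|\xi|\le K^2/2$ and $|t|\le\theta K^2$ \emph{$R$-low} if $D(\xi,t)\le R^2$. We record two facts.
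\begin{itemize}
\item By \eqref{beta}, $\overline V\le e^{R^2+C(1+|\xi|+|t|)}$ at $R$-low points. Applying Lemma \ref{Lheat}(i) at the latest such point of each small box, we get a bound of the same form for the integral of $aV$ over the $R$-low part of a unit box.
\item By \eqref{D}, the restriction of $a$ to the other points of this region satisfies the hypothesis of Lemma \ref{Lheat}(iv) with $\omega=CR^{-1/4}$.
\end{itemize}

For $\tau=2,4,8,\dots\le\theta K^2$ let $V_\tau=P_\tau V(\cdot,-\tau)\le V(\cdot,0)$. The function $\ln V_\tau+|y|^2/(4\tau)$ is convex, and so $V_\tau(0)\le C_1$. Convexity along rays also shows that, on $B_{K^2/4}$ and for $F\ge1$ and $0<l\le K^2/4$,
\begin{equation}\label{conv}
V_\tau\le C_1Fe^{\lambda|y|}\quad\Longrightarrow\quad V_\tau\le C_1e^{\lambda'|y|},\qquad\lambda'=\lambda+\frac{\ln F}l+\frac l{4\tau}.
\end{equation}
We claim that $V_\tau\le C_1e^{\lambda_\tau|y|}$ in $B_{K^2/4}$ with bounded $\lambda_\tau$. For the largest $\tau$, use \eqref{conv} with $F=e^{CK^2}$ and $l=K^2/4$.

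To pass from $2\tau$ to $\tau$, take $R=\sqrt\tau$. Lemma \ref{Lheat}(iv) gives
\[
V_\tau\le e^{C\tau^{7/8}}(V_{2\tau}+1+I),\qquad I(y)=\int_{-2\tau}^{-\tau}\int_{R\text{-low}}G(y-\xi,-t)\,aV\,d\xi\,dt.
\]
In the part $|\xi|\ge C_2\tau$ of $I$ use $G(y-\xi,-t)\le e^{2A^2\tau+A|y|-A|\xi|}$. Choosing first $A$ and then $C_2$ large, we bound this part by $Ce^{A|y|}$. In the remaining part $G(y-\xi,-t)\le e^{C_2|y|/2}G(\xi,-t)$, so that part is at most $e^{C_2|y|/2}V_\tau(0)$. We may assume $\lambda_{2\tau}\ge A+C_2$. Then \eqref{conv} with $l=\tau^{15/16}$ allows $\lambda_\tau=\lambda_{2\tau}+C\tau^{-1/16}$. These increments are summable, which proves the claim.

In particular $m(y,-2,1)\le Ce^{C|y|}$ in $B_{K^2/4}$. Finally, apply Lemma \ref{Lheat}(iv) on $[-2,t]$ with $R=1$. The initial values and the low sources in $B_{K^2/4}$ grow at most exponentially, and the sources outside this ball are negligible by Lemma \ref{Lheat}(ii). Hence $m(0,t,6)\le C$, and \eqref{step} follows.
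\end{proof}

The next lemma says that particles at which $D$ is large are unlikely to be carried away.

\begin{lemma}\label{Lsafe}
There is $D_1$ such that, if $\beta_0\ge D_1$, a particle at a point with $s\ge4s_0$ and $D\ge D_1$ lies in $\mathbb B$ at time $S$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
We first show that for some $D_0$, at all points with $s\ge4s_0$ and $D\ge D_0$,
\begin{equation}\label{LY}
|\Psi-\overline\Psi|\le C,\qquad s\Delta w\ge-\ve K^2/8-C.
\end{equation}
For large $D_0$, there is a backward cylinder of fixed size in local coordinates on which $D>1$ and $\overline V$ is comparable to $\overline V(0,0)$. This follows from Lemma \ref{Llip} if $K$ is large, and from \eqref{Psi} otherwise. The cylinder contains no cluster of order one. So Lemma \ref{Lreg} gives $|\Psi-\overline\Psi|+h^2|\Delta w|\le C$.

It remains to see that $h^2\Delta w\ge-\ve/8$ when both $D$ and $K$ are large. Along any sequence of points with $D,K\to\infty$, \eqref{deep} and \eqref{D} show that $U\to0$ in $L^4$, locally uniformly in local coordinates. By \eqref{lip} and Lemma \ref{Lreg}, the normalized $V$ converges in $C^{2,1}_{loc}$ to a positive caloric function on $\R^2\times(-\infty,0]$. The logarithm of such a function is convex. This proves \eqref{LY}.

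Since $\mathcal Lw\ge2\Delta w+(1+\chi)|\nabla w|^2$, in $\{D\ge D_0\}$ we get
\begin{align*}
s\Big(\mathcal L\Psi+\frac12|\nabla\Psi|^2\Big)&\le-(\ve-4\ve^2)K^2+2\ve\chi|x||\nabla w|-\chi s|\nabla w|^2-2s\Delta w+C\\
&\le-\tfrac34\ve K^2-2s\Delta w+C\le-\tfrac12\ve K^2+C.
\end{align*}
Thus $\Phi=e^{(\Psi-\beta)/2}$ satisfies $2s\mathcal L\Phi\le(C+\alpha\beta-\ve K^2/2)\Phi$. Where the bracket is positive, \eqref{Psi} and the choice of $\alpha$ give $\Psi\le C+\beta/2$. Hence $s\mathcal L\Phi\le Ce^{-\beta/8}$.

Start the particle at time $s_1$, so that $\beta(s_1)\ge D_1$, and stop it if $D$ falls to $D_0$. At that moment $\Phi\ge c$. By It\^o's formula, the probability of stopping is at most
\[
Ce^{-D_1/2}+C\int_{s_1}^Se^{-\beta(s)/8}\frac{ds}s\le C\big(e^{-D_1/8}+e^{-\beta_0/8}\big).
\]
This is below $0.1$ for large $D_1$. A particle which is not stopped ends in $\mathbb B$, by \eqref{D}.
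\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Fix $\beta_0=D_1+2C_*$, and then $E$ as above. By \eqref{top} and Lemma \ref{Lsafe},
\begin{equation}\label{safe}
\int_{\{D(\cdot,s)\ge D_1\}}U(\cdot,s)\le\tfrac{10}9\delta_k\qquad\text{for }4s_0\le s\le S.
\end{equation}
We derive a contradiction in each of three cases as $k\to\infty$.

\emph{Case 1: $\beta_*$ is bounded.} The minimizing cluster, or the last assertion of Lemma \ref{Lref}, gives a point with $s\in[s_*,3s_*]$, $|x|\le C\sqrt{s_*}$ and $s_*U\ge c$. It lies in $\mathbb B$, at distance at least $\sqrt S$ from $\partial\mathbb B$.

If $S/s_*$ is bounded, rescale by $\sqrt S$. By \eqref{low}, \eqref{up} and \eqref{top}, Lemma \ref{Lrigid} applies and excludes this point. If $S/s_*\to\infty$, then $D\ge D_1$ on $B_{\sqrt{s_*}}\times\{Ls_*\}$ for a large fixed $L$. We rescale by $\sqrt{s_*}$ and use \eqref{safe} in place of \eqref{top}, with the same result.

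\smallskip
In the remaining cases $\beta_*\to\infty$. Then $K\to\infty$ at the minimizing cluster, $s_*/s_0\to\infty$ and $S/s_*\to\infty$. Let $R$ be the order of this cluster. We use local coordinates there, with $\overline V(0,0)=1$. Note that $D(0,0)=R^2\le K^2$.

\emph{Case 2: $R\to\infty$.} By Lemma \ref{Llip}, on $B_{5R}\times[-R,0]$ we have $D\ge R^2/2$ and $|\ln\overline V|\le CR$. This set contains no cluster of order $R/2$. So $\int_{B_{4R}}U^4\le A/R$ during $[-R,0]$, with an absolute $A$.

Rescale by $d=(R/A)^{1/6}$ and put $R'=R/d$. Then $\int_{B_{4R'}}U^4\le1$ on $[-1,0]$, while $\int_{B_{R'}}U^4(\cdot,0)\ge1/A$. Since $R=o(R'^{3/2})$, a multiple of $V$ satisfies the hypotheses of Lemma \ref{Lcond}. Taking $\eta=1/(2A)$, we conclude that $\int_{B_{4R'}}U>\ve_0$ at some time in $[-1,0]$. This contradicts \eqref{safe}.

\emph{Case 3: $R$ is bounded.} We find two disjoint masses in $\{D\ge D_1\}$, one near the cluster and one near $x=0$.

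By \eqref{lip}, $V_k$ converges in $L^1_{loc}(\R^2\times\R)$ to a supersolution $V$ of the heat equation, whose averages over unit balls are at most $e^{C(1+|y|+|t|)}$. After a rotation, $K'^2-K^2\to2y_1-t$ locally uniformly. Thus \eqref{beta} gives
\begin{equation}\label{Dlim}
D(y,t)\ge-\tfrac\ve4t-\ve(2y_1-t)+\ln\overline V_k(y,t)-o(1)\qquad(t\ge0).
\end{equation}
Since $\overline V_k\ge c/t$ in $B_1$ for $t\ge1$, \eqref{safe} bounds the mass in $B_1$ at each large fixed time. Let $t_1\le0$ be the infimum of those $t'$ for which $V\not\equiv0$ in $\{t<t'\}$. By Lemma \ref{Lrigid}, $U_k\to0$ locally uniformly in $\{t>t_1\}$. As $(0,0)$ is a cluster of bounded order, $t_1=0$. Hence $V=0$ for $t<0$, and $V=P_t\mu$ for $t>0$ with a measure $\mu\ne0$.

Choose $y_0$ with $\mu(B_r(y_0))\ge cr^2$ for all small $r$; $\mu$-almost every point has this property. The measures $a_kV_k$ converge to $\mu\otimes\delta_{t=0}$, which is singular. So $U_k$ is unbounded in each neighborhood of $(y_0,0)$. By \eqref{select} and \eqref{min}, at some fixed small time $t_2>0$ the ball $B_1(y_0)$ has mass at least $\delta_k$.

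Consider the limiting particle, with $w=\ln P_t\mu$. By Lemma \ref{Lheat}(ii), the exponential upper bound and the Gaussian lower bound for $V$, we have $|\nabla w|\le C(1+|y|)$ on compact time intervals in $(0,\infty)$. So this particle does not explode. For $\Psi_\infty=\ve(2y_1-t)-w$, the computation in Lemma \ref{Lsafe} and $\Delta w\ge-1/t$ give
\[
\mathcal Le^{\Psi_\infty/2}\le\Big(\frac1t-\frac{3\ve}8\Big)e^{\Psi_\infty/2}.
\]
Therefore, at a large fixed time $t_3$, a particle from $B_1(y_0)\times\{t_2\}$ lies with probability at least $0.95$ in a bounded open set on which $\Psi_\infty<-\ve t_3/2$. The drifts converge in $C^1_{loc}$ for $t>0$, so this set carries mass at least $0.9\,\delta_k$ for large $k$. By \eqref{Dlim} and $\overline V\ge cV$, we have $D\ge\ve t_3/4-C\ge D_1$ on it.

Return to the coordinates of Lemma \ref{Lref}, and put $s_3=s_*+h^2t_3$. Then $s_3\to0$ and $s_3/s_0\to\infty$. Maximize $\rho^{-\kappa}m(0,s_3,\rho)$ over $[\sqrt{s_3},1]$. By \eqref{low}, \eqref{up} and $\kappa>n_0$, this gives a tempered cell $(0,s_3,\rho)$ with $\rho\le C\sqrt{s_3}$. It is active by Lemma \ref{Lref}. By \eqref{min}, $B_{E\rho}$ has mass at least $\delta_k$ at time $s_3$. On this ball $K$ is bounded. So the ball is disjoint from the previous set, and $D\to\infty$ on it. The two sets carry mass at least $1.9\,\delta_k$, contradicting \eqref{safe}.
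\end{proof}

\section{Global boundedness and asymptotic profile of solutions}

We can now carry out the averaging over scales.

\begin{lemma}\label{Lfinal}
For each $\tau>0$ there is $C=C(\chi,\vartheta,M,\tau)$ such that $U\le C$ for $\tau\le t\le T$.
\end{lemma}

\begin{proof}
Otherwise there are solutions and points with $t_0\ge\tau$ and $U(x_0,t_0)=4^N$, where $N\to\infty$. Move $(x_0,t_0)$ to the origin, and write $Q_\rho=B_\rho\times[-\rho^2,0]$.

\emph{Step 1: choice of a scale.} Let $\delta$ be as in Proposition \ref{P}. By \eqref{M}, there is an interval $I\subset[N/2,N]$ of length $c_1N$, with $c_1=c_1(\delta,M)>0$, such that the annulus $\mathcal A=\{-\log_2|x|\in I\}$ has mass less than $\delta$ at time $0$.

The sequence $W_i=\ln\inf_{Q_{2^{-i}}}V$, $N/4\le i\le2N$, is nondecreasing and lies between $-C$ and $CN$. By the weak type maximal inequality, all but $CN/C_1$ indices $j$ satisfy $|W_i-W_j|\le C_1|i-j|$ for every $i$. Also, for all but $C\sqrt N$ indices $j$, the mass of $\{1\le2^j|x|\le3\}$ is at most $N^{-1/2}$. For a large fixed $C_1$, choose $j$ in the middle third of $I$ with both properties.

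Rescale by $2^{-j}$, and normalize $\inf_{Q_1}V=1$. With $[\rho]=2\max\{\rho,1/\rho\}$, we have
\begin{equation}\label{inf}
[\rho]^{-C}\le\inf_{Q_\rho}V\le[\rho]^C\qquad\text{for }|\log_2\rho|\le c_1N/3.
\end{equation}
Moreover $U(0,0)\ge1$ and $\int_{B_3\setminus B_1}U(\cdot,0)\to0$.

\emph{Step 2: a bound for $V$ in the annulus at time $0$.} Maximize
\[
[\,|y|\,]^{-\kappa_1}m(y,0,\eta|y|)\qquad\text{over }\big|\log_2|y|\big|\le c_1N/4,
\]
where first $\kappa_1$ is large and then $\eta$ is small, both independent of $N$. Here $m\le e^{CN}$, and the values at $|y|=1$ are bounded below. So for large $\kappa_1$ and $N$, a maximizer $y$ satisfies $|\log_2|y||\le c_1N/5$. Put $\rho=\eta|y|$. Maximality and a covering argument give, with an absolute $C$,
\[
m(y,0,L\rho)\le CL^2m(y,0,\rho)\qquad\text{for }1\le L\le(2\eta\kappa_1)^{-1}.
\]
Let $L$ be a large absolute constant. If $2^{\kappa-2}\ge CL^4$, as we have assumed, and $\eta$ is small, then the cell $(y,0,L^2\rho)$ is tempered and $B_{EL^2\rho}(y)\subset\mathcal A$. By Proposition \ref{P} it is not active, so $a\le2L^{-4}\rho^{-2}$ in it. Lemma \ref{Lheat}(i),(iii) now give
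\[
m(y,0,\rho)\le m(y,-5\rho^2,L\rho)+C\big(L^{-2}+L^2e^{-cL^2}\big)m(y,0,\rho).
\]
We choose $L$ so that the last term can be absorbed. By the Gaussian lower bound and \eqref{inf},
\[
m(y,-5\rho^2,L\rho)\le C(\eta)\rho^2\inf_{Q_\rho}V\le C(\eta)[\,|y|\,]^{C},
\]
with an exponent independent of $\kappa_1$ and $\eta$. For large $\kappa_1$ the maximum is thus bounded. Hence $\int_{B_3\setminus B_1}V(\cdot,t)\le C$ for $t=0$, and by Lemma \ref{Lheat}(i) for all $t\in[-1,0]$.

\emph{Step 3: conclusion.} By \eqref{select} and Proposition \ref{P}, there is a fixed $r>0$ such that
\[
U\le r^{-2}\qquad\text{on }\{\tfrac32\le|x|\le\tfrac52\}\times[-r^2,0].
\]
Apply Lemma \ref{LZ} with a ball $B'\subset B_3\setminus B_1$. It shows that the local mass tends to zero in measure for $t<0$. By \eqref{inf}, $\int_{B_3}V$ is bounded on compact time intervals in $(-1,0)$. Lemma \ref{LS}(ii),(iii) then give $U\to0$ locally uniformly in $B_{5/2}\times(-r^2,0)$.

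Let $t_N\le0$ be the first time after $-r^2/2$ at which $\max_{\overline B_2}U=1$. Then $t_N\to0$. On $B_{5/2}\times[-r^2/2,t_N]$, both $U$ and $a$ are bounded. By Lemma \ref{Lreg}, $V$ is bounded on the parabolic boundary of $B_{9/4}\times[-r^2/2,t_N]$, and hence inside. Lemma \ref{Lreg} now makes $U$ equicontinuous on $\overline B_2\times[-r^2/4,t_N]$. This is incompatible with $U\to0$ for $t<0$ and $\max_{\overline B_2}U(\cdot,t_N)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $T_{\max}<\infty$. By \eqref{mass} and $v\ge e^{-t}\min v_0$, \eqref{M} holds with one $M$ for all compact intervals in $(0,T_{\max})$ of length at most one. Lemma \ref{Lfinal} bounds $u\le U$ near $T_{\max}$, which is impossible.

Now assume \eqref{g2}. The heat kernel of $\Omega$ is bounded below at times in $[\frac12,1]$, so $v\ge c$ for all $t>0$. Then \eqref{mass} gives $\frac d{dt}\int_\Omega(2u+v)\le-c\int_\Omega(2u+v)+C$. Hence one $M$ serves for all intervals of length one. Lemma \ref{Lfinal} bounds $u$, and Lemma \ref{Lreg} bounds $v$ and $\nabla v$, uniformly for $t\ge2$. The local theory covers $t\le2$.
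\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $v\ge c$, we have $\frac d{dt}\int_\Omega u\le-c\int_\Omega u+\int_\Omega g_1$, and so $\int_\Omega u\to0$. By Theorem \ref{T1} and the De Giorgi--Nash estimate, $u$ is uniformly H\"older continuous for $t\ge1$. Therefore $u\to0$ uniformly. The function $z=v-(1-\Delta)^{-1}g_\infty$ solves $z_t=\Delta z-z+uv+g_2-g_\infty$, where $uv+g_2-g_\infty\to0$ uniformly. The maximum principle gives $z\to0$ uniformly.
\end{proof}

\end{document}
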